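# Sharp $L^p$ summability of Laguerre expansions on cones and of Hermite expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu found the critical Cesàro index for Laguerre expansions on a cone when $p=1,\infty$, under a restriction on the weight, and conjectured that the restriction is unnecessary. We prove this conjecture for every finite reflection group. We also determine, for every order $\delta\ge1/6$, exactly which $L^p$ spaces admit $(C,\delta)$ summability. The constant $1/6$ cannot be lowered. The same proof extends Karadzhov's global Bochner–Riesz theorem for Hermite expansions to the full Stein–Tomas range.

## 1. Introduction

Let $G$ be a finite reflection group on $\mathbb R^d$, $d\ge2$, with positive roots $R_+$ of unit length and a multiplicity function $\kappa\ge0$. Put
$$h_\kappa(x)=\prod_{v\in R_+}|\langle x,v\rangle|^{\kappa_v},\quad |\kappa|=\sum_{v\in R_+}\kappa_v,\quad \alpha=|\kappa|+\frac{d-2}2,\quad s_p=\Big|\frac1p-\frac12\Big|.$$
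On the conic surface $\{(x,t):\|x\|=t\}$, let $\operatorname{proj}_j$ be the projection onto the orthogonal polynomials of degree $j$ for the weight $h_\kappa^2(x)t^{-1}e^{-t}$. The Cesàro means are
$$S_n^\delta=\frac1{A_n^\delta}\sum_{j=0}^nA_{n-j}^\delta\operatorname{proj}_j,\qquad A_j^\delta=\binom{j+\delta}{j}.$$
As in [X], the $L^p$ norm of $f$ is the norm of $e^{-t/2}f$ in $L^p(h_\kappa^2t^{-1}d\sigma)$.

### Previous results

For $G=\mathbb Z_2^d$ and $\alpha\ge\frac12$, Xu [X, Theorem 4.11] proved that the $S_n^\delta$ are uniformly bounded for $p=1,\infty$ exactly when $\delta>2\alpha+\frac12$. For $\alpha<\frac12$ he obtained $L^1$ convergence when $\delta>2\alpha+1$, under an extra integrability assumption. He conjectured that $2\alpha+\frac12$ is the critical index for all $\alpha\ge0$.

For $1<p<\infty$, interpolating his theorem gives only $\delta>(4\alpha+1)s_p$. I know of no sharp result for general functions on the cone in this range with $p\neq2$. Functions of $t$ alone are covered by the one-dimensional theory of Markett [M] and of Sharma, Sikora and Thangavelu [SST].

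For the Hermite operator on $\mathbb R^d$, Karadzhov [K] proved that the Bochner–Riesz means are uniformly bounded for $\delta>ds_p-\frac12$ when $s_p\ge1/d$. Thangavelu [T] and Lee and Ryu [LR] reached larger ranges of $p$, but only for spatially truncated operators. The global spectral projection estimate used by Karadzhov fails beyond his range [KT]. Lee and Ryu also showed that the Euclidean index is not always the correct global index. For Dunkl–Hermite expansions, [BRT] gives mixed-norm estimates.

### New results

**Theorem 1.** *Let $d\ge2$, $G$ and $\kappa\ge0$ be arbitrary, and put $N=4\alpha+2$. Let $1\le p\le\infty$ and $\delta\ge0$.*

*(a) The $S_n^\delta$ are uniformly bounded on $L^p$ if $\delta>\max\{Ns_p-\frac12,\ \frac14Ns_p\}$, and only if $\delta>Ns_p-\frac12$.*

*(b) Consequently, if $\delta\ge\frac16$, or if $s_p\ge\frac2{3N}$, then*
$$\sup_n\|S_n^\delta\|_{p\to p}<\infty\iff\delta>N\Big|\frac1p-\frac12\Big|-\frac12 .$$

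*(c) If $d=2$ and $\kappa=0$, then for each $\delta<\frac16$ this equivalence fails for some $p$.*

The case $p=1,\infty$ of (b) is Xu's conjecture. For $\alpha>0$, the range $s_p\ge2/(3N)$ is strictly larger than the Stein–Tomas range $s_p\ge1/(N+1)$. For example, if $d=3$ and $\kappa=0$, the critical index is $4s_p-\frac12$ for all $p\le\frac32$ and all $p\ge3$. The gap between the two conditions in (a), which occurs only for $\delta<\frac16$, is not closed here.

**Theorem 2.** *Let $d\ge2$, $N=d+2|\kappa|$ and $\mathcal L=-\Delta_\kappa+\|x\|^2$, where $\Delta_\kappa$ is the Dunkl Laplacian. Let $\delta\ge0$ and $s_p\ge1/(N+1)$. Then the operators $(1-\mathcal L/R)_+^\delta$, $R>0$, are uniformly bounded on $L^p(\mathbb R^d,h_\kappa^2dx)$ if and only if $\delta>Ns_p-\frac12$.*

For $\kappa=0$ this improves Karadzhov's range $\max(p,p')\ge\frac{2d}{d-2}$ to $\max(p,p')\ge\frac{2(d+1)}{d-1}$.

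In both theorems, uniform boundedness gives norm convergence for every $f\in L^p$ when $p<\infty$. For $p=\infty$ it gives convergence when $e^{-t/2}f$ (respectively $f$) is continuous and vanishes at infinity.

**Corollary 3.** *(i) Parts (a) and (b) of Theorem 1 hold on the solid cone $\{\|x\|\le t\}\subset\mathbb R^{d+1}$, $d\ge1$, for the weight $h_\kappa^2(x)(t^2-\|x\|^2)^{\kappa_0-1/2}e^{-t}$ with $\kappa_0\ge0$. Here $N=4|\kappa|+4\kappa_0+2d$.*

*(ii) Consider product Laguerre expansions on $\mathbb R_+^d$, $d\ge2$, with parameters $a_i\ge-\frac12$, in the norm of $e^{-\sum x_i/2}f$ in $L^p(\prod x_i^{a_i}dx)$. Put $N=2d+2\sum a_i$. If $s_p\ge1/(N+1)$, the Cesàro means of order $\delta\ge0$ are uniformly bounded exactly when $\delta>Ns_p-\frac12$.*

The case of negative $a_i$ is listed as open in [X], even for $p=1$.

### Method

We follow the Fefferman–Stein scheme [F], which combines an $L^p\to L^2$ estimate with spatial localization. The estimates are normalized by local volume as in [DaX, COSY]. Space is cut into shells as in [KT], and time is cut dyadically as in [JLR].

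Two further observations give the new ranges. First, on the cone, a Bessel factor in the heat kernel supplies extra dispersion away from the vertex. Second, near the turning sphere, where the $L^p\to L^2$ estimate deteriorates, the kernel is confined to a thin tube. The small volume of this tube compensates for the loss.

## 2. A common framework

Let $X=(0,\infty)\times\mathbb S^{d-1}$, with points $x=(r,\xi)$ and $y=(r',\eta)$. Give it the measure $d\mu=c\,r^{N-1}h_\kappa^2(\xi)\,dr\,d\sigma(\xi)$, normalized by $\int e^{-r^2}d\mu=1$. We treat two cases together.

* **Cone.** Put $N=4\alpha+2$, $\beta=\alpha$ and $\iota=0$. Identify $x$ with $(r^2\xi,r^2)$, and let $P_j=e^{-r^2/2}\operatorname{proj}_je^{r^2/2}$.
* **Oscillator.** Put $N=2\alpha+2$ and $\beta=0$, and fix $\iota\in\{0,1\}$. Identify $x$ with $r\xi$, and let $P_j=\Pi_{2j+\iota}$, where $\Pi_j$ is the spectral projection of $\mathcal L$ for the eigenvalue $2j+N$.

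In both cases $N=d+2|\kappa|+2\beta\ge2$. The $P_j$ are mutually orthogonal projections on $L^2(\mu)$ with real symmetric kernels. From now on, all norms refer to $\mu$, and $t$ denotes a time variable.

### The heat kernel

By [R2], Dunkl's intertwining operator has the form $V_\kappa f(\xi)=\int f(\omega)\,d\nu_\xi(\omega)$, where $\nu_\xi$ is a probability measure on the convex hull of $G\xi$. Put $e_j=2j+\iota+N/2$. For $\operatorname{Re}z>0$, the kernel of $K_z=\sum_je^{-ze_j}P_j$ is
$$K_z(x,y)=(2\sinh z)^{-N/2}e^{-\frac{r^2+r'^2}2\coth z}\int\varsigma\,\mathcal I\Big(\frac{rr'\cos\phi}{\sinh z}\Big)d\nu_\xi(\omega).\tag{2.1}$$
Here $\phi\in[0,\pi/2]$, $\varsigma$ and $\mathcal I$ are as follows.

* Cone: $\cos2\phi=\langle\omega,\eta\rangle$, $\varsigma=1$, and $\mathcal I(w)=\Gamma(\alpha+\frac12)(w/2)^{1/2-\alpha}I_{\alpha-1/2}(w)$.
* Oscillator: $\cos\phi=|\langle\omega,\eta\rangle|$. If $\iota=0$, then $\mathcal I=\cosh$ and $\varsigma=1$. If $\iota=1$, then $\mathcal I=\sinh$ and $\varsigma=\operatorname{sgn}\langle\omega,\eta\rangle$.

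For the oscillator, (2.1) is the even or odd part of Rösler's Mehler formula [R1]. For the cone it is the $(k,1)$-Laguerre kernel of [BKO], and for $\mathbb Z_2^d$ it is [X, Theorem 3.6].

Xu's case also implies the general cone formula. By the addition formula for $h$-harmonics [DX], $P_j(x,y)$ is the $\nu_\xi$-integral of a function of $(r,r',\langle\omega,\eta\rangle)$ that depends only on $j$ and $\alpha$. One reads off this function by taking $G=\mathbb Z_2^2$, $\kappa=(0,\alpha)$ and $\xi=(1,0)$, for which $\nu_\xi$ is a point mass.

We use three standard properties of $\mathcal I$. First, $\mathcal I(w)$ is the integral of $e^{\gamma w}$ over $\gamma\in[-1,1]$ against a measure of total variation one. Second,
$$|\mathcal I(w)|\lesssim(1+|w|)^{-\beta}e^{\operatorname{Re}w}\qquad(\operatorname{Re}w\ge0).\tag{2.2}$$
Third, in each closed quadrant of the right half-plane, Hankel's expansion gives
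$$\mathcal I(w)=\mathcal I_+(w)e^w+\mathcal I_-(w)e^{-w},\qquad|\mathcal I_\pm(w)|+|w\,\mathcal I_\pm'(w)|\lesssim|w|^{-\beta}\quad(|w|\ge1).\tag{2.3}$$

### Geometry

Let $\theta(\xi,\eta)$ be the minimum of $\phi$ over $\omega\in G\xi$. This is a doubling pseudometric on the sphere. By convexity, $\phi\ge\theta(\xi,\eta)$ on the support of $\nu_\xi$. The associated cone pseudometric is
$$D(x,y)=(r^2+r'^2-2rr'\cos\theta(\xi,\eta))^{1/2}\sim|r-r'|+r\theta\sim|r-r'|+r'\theta.$$
Define
$$W(x,\ell)=\Big(1+\frac r\ell\Big)^{2\beta}\prod_{v\in R_+}\Big(1+\frac{r|\langle\xi,v\rangle|}\ell\Big)^{2\kappa_v},\qquad V(x,\ell)=\ell^NW(x,\ell).$$

The weighted measure of the cap $\{\eta:\theta(\xi,\eta)\le\vartheta\}$ is $\lesssim\vartheta^{d-1}\prod(|\langle\xi,v\rangle|+\vartheta)^{2\kappa_v}$, with comparability when $\vartheta\le1$. Integrating in $r'$ gives $\mu(B(x,\ell))\sim V(x,\ell)$ for $D$-balls. It also gives
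$$\mu\{y:|r'-r|\le\ell,\ r'\theta(\xi,\eta)\le h\}\lesssim(h/\ell)^{d-1}V(x,\ell)\qquad(0<h\le\ell).\tag{2.4}$$
In particular $\mu$ is doubling, and $V(y,\ell)\lesssim(1+D(x,y)/\ell)^NV(x,\ell)$.

The Dunkl heat kernel at time $\vartheta^2$ is at most a constant divided by the $h_\kappa^2dx$-volume of the ball of radius $\vartheta$ about either argument [ADH, Theorem 4.1]. At the points $\xi,\pm\eta$ this reads
$$\int e^{-(1\mp\langle\omega,\eta\rangle)/(2\vartheta^2)}d\nu_\xi(\omega)\lesssim\prod_v(1+|\langle\xi,v\rangle|/\vartheta)^{-2\kappa_v}.$$
Hence, for each fixed $c>0$,
$$\int e^{-cr^2\phi^2/\ell^2}d\nu_\xi\lesssim\frac{(1+r/\ell)^{2\beta}}{W(x,\ell)}.\tag{2.5}$$

### The main estimate

Fix $n$, which we may assume is large, and put $\lambda^2=2e_n$. For a function $f$ on $\mathbb R$, write $f(H)=\sum_jf(2j-2n)P_j$. Set
$$s=\frac1{N+2\beta+1},\qquad\frac1{p_0}=\frac12+s.$$
Thus $s=2/(3N)$ for the cone and $s=1/(N+1)$ for the oscillator.

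**Proposition 4.** *Let $\psi$ range over a bounded set of smooth functions supported in $[-4,4]$. Let $\lambda^{-2}\le T\le1$, $\Lambda=\lambda^2T$ and $F=\psi(TH)$. For every $\varepsilon>0$,*
$$\|F\|_{1\to1}\lesssim\Lambda^{\frac{N-1}2+\varepsilon},\qquad\|F\|_{p_0\to p_0}\lesssim\Lambda^{Ns-\frac12+\varepsilon}.$$

Sections 3–5 prove this. We put $\ell=\lambda T$ and $\Omega=C_0\Lambda^\varepsilon$, where $C_0$ is a large fixed constant. The notation $A\lessapprox B$ means $A\le C_\varepsilon\Omega^CB$, with the exponent $C$ independent of $\varepsilon$. In particular $\log(2\Lambda)\lessapprox1$. Since $\varepsilon$ is arbitrary, such losses are harmless.

## 3. Kernel estimates and the case $p=1$

Let $U_z=e^{-zH}=e^{z\lambda^2/2}K_z$. Using (2.1), write $U_z(x,y)=\int\varsigma\,u_z\,d\nu_\xi$, where $u_z=u_z(r,r',\phi)$. For $|\gamma|\le1$ put
$$\Psi_\gamma(z)=\frac{\lambda^2z}2-\frac{r^2+r'^2}2\coth z+\frac{rr'\gamma}{\sinh z},\qquad\Psi_\pm=\Psi_{\pm\cos\phi}.$$
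We adapt the real part of $z$ to the distance of $x$ from the turning sphere $r=\lambda$.

**Lemma 5.** *Let $\lambda^{1/3}\le k\le\lambda$, $a=k^{-2}$ and $z=a+it$ with $|t|\le\pi/2$. Suppose $r^2\ge\lambda^2-k^2$. Put $b=\cos t/\cosh a$ and*
$$\mathcal G(\phi)=\frac{r^2}{\lambda^2}+\frac{(r-r')^2+r^2\phi^2}{\lambda^2|z|^2}+\frac{(r'-br)^2+r'^2\phi^2}{k^2|z|^2}.$$
*Then:*

*(a) $\operatorname{Re}\Psi_\pm\le C-c\,\mathcal G(\phi)$, and $|u_z|\lesssim|z|^{-N/2}(1+rr'\cos\phi/|z|)^{-\beta}e^{-c\mathcal G(\phi)}$.*

*(b) $|U_z(x,y)|\lesssim|z|^{-N/2}W(x,\lambda|z|)^{-1}e^{-c\mathcal G(\theta(\xi,\eta))}$.*

*(c) $\int|U_a(x,y)|\,d\mu(y)\lesssim1$, and $\|1_EU_z1_E\|_{2\to2}\lesssim1$ for every $E\subset\{r^2\ge\lambda^2-k^2\}$.*

*Proof.* We have $|\sinh z|^2=\cosh^2a-\cos^2t\sim|z|^2$ and $1-b\sim|z|^2$. A direct calculation gives
$$2\operatorname{Re}\Psi_\gamma=a\lambda^2-r^2\tanh a-\frac{\sinh a\cosh a}{|\sinh z|^2}\,(r'^2+b^2r^2-2brr'\gamma).\tag{3.1}$$
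Since $\lambda^2a^3\le1$, $(\lambda^2-r^2)a\le1$ and $a\ge\lambda^{-2}$,
$$a\lambda^2-r^2\tanh a\le\tfrac13\lambda^2a^3+(\lambda^2-r^2)\tanh a\le C-cr^2/\lambda^2.\tag{3.2}$$
For $\gamma=\pm\cos\phi$, the last bracket in (3.1) is at least $\max\{(r'-br)^2,\ r'^2\sin^2\phi\}$. This accounts for the first and third terms of $\mathcal G$. These two terms control the second, because
$$|r-r'|\le|r'-br|+Cr|z|^2,\qquad r\phi\le r'\phi+2|r-r'|.$$
Together with (2.2), this proves (a).

If $r'\cos\phi<r/4$, then $r'<r/2$ or $\phi>1$. Thus
$$r'\cos\phi\ge r/4\qquad\text{or}\qquad\mathcal G(\phi)\ge r^2/(4\lambda^2|z|^2).\tag{3.3}$$
As $\lambda^2|z|\ge1$, either alternative gives
$$|u_z|\lesssim|z|^{-N/2}\Big(1+\frac r{\lambda|z|}\Big)^{-2\beta}e^{-c\mathcal G(\phi)}.$$
Now use $2\mathcal G(\phi)\ge\mathcal G(\theta)+r^2\phi^2/(\lambda|z|)^2$ and (2.5). This proves (b).

For (c), first let $\iota=0$, so that $K_a\ge0$. The function $\varphi_j=L_j^{N/2-1}(r^2)e^{-r^2/2}$ lies in the range of $P_j$. The Laguerre generating function gives, for $\zeta>0$,
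$$g_\zeta:=(2\cosh\zeta)^{-N/2}e^{-\frac12r^2\tanh\zeta}=\sum_j(-1)^je^{-\zeta e_j}\varphi_j.$$
Therefore $K_ag_\zeta=g_{a+\zeta}$. Letting $\zeta\downarrow0$, we get
$$\int K_a(x,y)\,d\mu(y)=(\cosh a)^{-N/2}e^{-\frac12r^2\tanh a}.$$
The kernel $K_a$ for $\iota=1$ is dominated in absolute value by the one for $\iota=0$. So (3.2) proves the first claim in (c).

Finally, $U_z=U_{a/2}U_{it}U_{a/2}$ and $\|U_{it}\|_{2\to2}\le1$. Hence $\|1_EU_z1_E\|_{2\to2}\le\|1_EU_a1_E\|_{2\to2}$, which is bounded by Schur's test. ∎

Put
$$k_0=\max\{\lambda^{1/3},T^{-1/2}\},\qquad k(r)=\max\{k_0,(\lambda^2-r^2)_+^{1/2}\}\le\lambda.$$

**Lemma 6.** *For every $M$,*
$$|F(x,y)|\lesssim\frac{\Lambda^{N-1}\log(2\Lambda)}{V(x,\ell)}\Big(1+\frac r\lambda+\frac{D(x,y)}\ell+\frac{r'\theta(\xi,\eta)}{k(r)T}\Big)^{-M}.$$

*Proof.* Fix $x$ and take $a=k(r)^{-2}\le T$. Fourier inversion gives
$$F=\int_{-\pi/2}^{\pi/2}g(t)U_{a+it}\,dt,\qquad g(t)=\frac1\pi\sum_{j\in\mathbb Z}\psi(2jT)e^{2j(a+it)}.$$
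The functions $\psi(u)e^{au/T}$ are uniformly smooth. Summation by parts therefore gives $|g(t)|\lesssim T^{-1}(1+|t|/T)^{-M'}$ for every $M'$.

Insert Lemma 5(b). Since $|z|\le T(1+|t|/T)$, we have $W(x,\lambda|z|)^{-1}\le(1+|t|/T)^NW(x,\ell)^{-1}$. For the same reason, the exponential is at most $C(1+|t|/T)^M$ times the decay factor in the statement. Because $|z|\ge\lambda^{-2}$ and $N\ge2$, the remaining integral satisfies
$$\frac1T\int|z|^{-N/2}\Big(1+\frac{|t|}T\Big)^{-2}dt\lesssim\frac{\lambda^{N-2}}T\log(2\Lambda)=\frac{\Lambda^{N-1}}{\ell^N}\log(2\Lambda).\qquad∎$$

Call a pair $(x,y)$ *near* if
$$r\le\Omega\lambda,\qquad D(x,y)\le\Omega\ell,\qquad r'\theta(\xi,\eta)\le\Omega k(r)T.\tag{3.4}$$
For all other pairs, Lemma 6 with $M$ large gives
$$|F(x,y)|\lesssim\mathcal R(x,y):=V(x,\ell)^{-1}(1+D(x,y)/\ell)^{-3N}.\tag{3.5}$$
By doubling, $\mathcal R$ has uniformly bounded integrals in each variable. It therefore defines a bounded operator on every $L^p$.

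Lemma 6 applied to $|\psi|^2$ gives
$$\int|F(x,y)|^2d\mu(y)=(F^*F)(x,x)\lessapprox\Lambda^{N-1}/V(x,\ell).$$
By Cauchy–Schwarz on $B(x,\Omega\ell)$ and by (3.5) outside it, $\int|F(x,y)|\,d\mu(y)\lessapprox\Lambda^{(N-1)/2}$. This is the first estimate of Proposition 4.

## 4. A local restriction estimate

Partition $\{r\le\Omega\lambda\}$ into *shells*, each carrying two parameters $\rho$ and $k$.

* The *inner shells* partition $\{r\le\lambda/2\}$ and have $k=\lambda$. One is $\{r\le1/\lambda\}$, with $\rho=1/\lambda$. The others are given by $\rho<r\le2\rho$, where $\rho=2^i/\lambda$ and $i\ge0$.
* The *outer shells* partition $\{\lambda/2<r\le\Omega\lambda\}$ and have $\rho=\lambda$. One is given by $\lambda^2-r^2\le k_0^2$, with $k=k_0$. The others are given by $\max\{k/2,k_0\}^2<\lambda^2-r^2\le k^2$, where $k=2^{-i}\lambda>k_0$ and $i\ge0$.

Call the first shell of each kind *extreme*. On every shell $k(r)\le k$, so Lemma 5 applies. On the non-extreme shells, $r\sim\rho$ and $k^2/4\le\lambda^2-r^2\le k^2$. Since $\lambda/k_0\le\Lambda^{1/2}$ and $\lambda\ell=\Lambda$, a ball of radius $\ell$ meets $O(\log2\Lambda)$ shells.

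**Lemma 7.** *If $E$ is the intersection of a shell with a ball $B(x_0,\ell)$, then*
$$\|F1_E\|_{p_0\to2}\lessapprox\Lambda^{Ns-\frac12}\Big(\frac k\lambda V(x_0,\ell)\Big)^{-s}.$$

*Proof.* In this proof $\|\cdot\|$ is the $L^{p_0}\to L^{p_0'}$ norm. Put $W_0=W(x_0,\ell)$, so that $W(x,\ell)\sim W_0$ on $E$. By the definition of $s$, the claim is equivalent to
$$T\|1_EF^*F1_E\|\lessapprox\mathcal B:=(\lambda^{2\beta}kW_0)^{-2s}.\tag{4.1}$$

Set
$$a=k^{-2},\qquad\tau_0=k\rho/\lambda^2,\qquad\tau=\min\{T,\tau_0\}.$$
Then $a\le\tau$, with equality on the extreme shells. For $\chi$ supported in $[-1,1]$, write
$$[\chi]=\int\chi(t)\,1_EU_{a+it}1_E\,dt=1_E\,\widehat\chi(H)e^{-aH}1_E.$$
We shall use the following consequence of Cauchy–Schwarz:
$$|f|\le g\quad\Longrightarrow\quad\|1_Ef(H)1_E\|\le\|1_Eg(H)1_E\|.\tag{4.2}$$

**Step 1: short times.** Let $\tau_1=\tau/\Omega$ and $\chi_1(t)=(1-|t|/\tau_1)_+^2$. We show that $\|[\chi_1]\|\lessapprox\mathcal B$.

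Split $[-\tau_1,\tau_1]$ into $O(\log2\Lambda)$ intervals $J$, each with a scale $\sigma$. The central interval is the part where $|t|\le\Omega a$, and has $\sigma=a$. Each other interval lies in $\pm[\sigma,2\sigma]$, with $\Omega a\le\sigma\le\tau/\Omega$. In all cases $\sigma\le\tau$, and $z=a+it$ satisfies $|z|\le2T$. We claim that for $x,y\in E$,
$$\Big|\int_J\chi_1(t)u_{a+it}\,dt\Big|\lessapprox\sigma^{1-N/2}(k^2\sigma)^{-1/2}(\rho^2/\sigma)^{-\beta}e^{-cr^2\phi^2/\ell^2}.\tag{4.3}$$

Assume this for the moment. We have
$$\frac\sigma\rho\Big(1+\frac r\ell\Big)\lessapprox\frac\sigma\rho+\frac\sigma\ell\le\frac2\lambda.$$
Integrating (4.3) against $\nu_\xi$ and using (2.5) therefore gives
$$\|[\chi_11_J]\|_{1\to\infty}\lessapprox\frac{\sigma^{\frac{1-N}2-\beta}}{\lambda^{2\beta}kW_0}=\frac{\sigma^{1-\frac1{2s}}}{\lambda^{2\beta}kW_0}.$$
Lemma 5(c) gives $\|[\chi_11_J]\|_{2\to2}\lessapprox\sigma$. Interpolating with weights $2s$ and $1-2s$ yields $\|[\chi_11_J]\|\lessapprox\mathcal B$, and we sum over $J$. It remains to prove (4.3).

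*Case A: $r'\cos\phi<r/4$.* By Lemma 5(a) and (3.3), for every $M$,
$$|u_z|\lesssim\sigma^{-N/2}\Big(1+\frac r{\lambda|z|}\Big)^{-M}e^{-cr^2\phi^2/\ell^2}.$$
Put $\Theta=\rho/(\lambda\sigma)$. Then $\Theta\ge\lambda/k$ and $\rho^2/\sigma=\Theta^2\lambda^2\sigma$.

On the central interval, $k^2\sigma=1$, $\rho^2/\sigma\le\Theta^4$ and $1+r/(\lambda|z|)\gtrsim\Theta/\Omega$. So $M=4\beta$ gives (4.3).

On the other intervals, $r/(\lambda|z|)\sim\Theta\ge\Omega$ and $k^2\sigma\le\lambda^2\sigma\le\Lambda\le\Theta^{1/\varepsilon}$. So a large $M$ gives (4.3).

*Case B: $r'\cos\phi\ge r/4$, and $J$ is central.* Here $k^2\sigma=1$ and $(1+r^2/|z|)^{-\beta}\lessapprox(\rho^2/\sigma)^{-\beta}$. Thus (4.3) follows directly from Lemma 5(a).

*Case C: $r'\cos\phi\ge r/4$, and $J$ is not central.* The shell is then not extreme. For $t\in J$, the point $w=rr'\cos\phi/\sinh z$ stays in one quadrant, with $|w|\sim\rho^2/\sigma\ge\Omega$ and $|dw/dt|\lesssim|w|/\sigma$. By (2.3),
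$$u_z=(2\sinh z)^{-N/2}\sum_\pm\mathcal I_\pm(w)e^{\Psi_\pm(z)}.$$

By (3.1), $\operatorname{Re}\Psi_\pm$ is a rational function of $\cos t$ of bounded degree, so it has $O(1)$ intervals of monotonicity. Lemma 5(a) now shows that the amplitude $\chi_1(2\sinh z)^{-N/2}\mathcal I_\pm(w)e^{\operatorname{Re}\Psi_\pm}$ has supremum and total variation on $J$ at most
$$C\sigma^{-N/2}(\rho^2/\sigma)^{-\beta}e^{-cr^2\phi^2/\ell^2}.$$
So it suffices to show that $|\int_{J'}e^{i\Phi}dt|\lesssim\sigma^{1/2}/k$ for every interval $J'\subset J$, where $\Phi(t)=\operatorname{Im}\Psi_\pm(a+it)$.

With $q=(r^2+r'^2\mp2rr'\cos\phi)^{1/2}$, we have
$$2\Psi_\pm(z)=\lambda^2z-(r^2+r'^2)\tanh\frac z2-\frac{q^2}{\sinh z}.$$
Moreover $z=it(1+O(\Omega^{-1}))$ and $\lambda\sigma\le k/\Omega$. Hence
$$2\Phi'=\lambda^2-\frac{r^2+r'^2}2+O\Big(\frac{k^2}{\Omega^2}+\frac{q^2}{\sigma^2}\Big),\qquad\Phi''=\frac{q^2}{t^3}\big(1+O(\Omega^{-1})\big)+O\Big(\frac{k^2}{\Omega^2\sigma}\Big).$$
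The main term of $2\Phi'$ is at least $k^2/4$. Fix a small absolute constant $c_1$, and then take $C_0$ large.

If $q\le c_1k\sigma$, then $\Phi'\gtrsim k^2$ and $|\Phi''|\lesssim k^2/\sigma$. Integration by parts bounds the integral by $Ck^{-2}\le C\sigma^{1/2}/k$. If $q>c_1k\sigma$, then $|\Phi''|\gtrsim k^2/\sigma$, and van der Corput's lemma gives the bound $C\sigma^{1/2}/k$. This proves (4.3).

**Step 2: intermediate times.** Choose $\chi\in C_c^\infty(-1,1)$ with $\widehat\chi\ge0$ everywhere and $\widehat\chi\ge1$ on $[-4,4]$. Put $\chi_T(t)=\chi(t/T)$. Since $a\le T$, we have $T|\psi(Tu)|^2\lesssim\widehat{\chi_T}(u)e^{-au}$. By (4.2), estimate (4.1) will follow from $\|[\chi_T]\|\lessapprox\mathcal B$.

Let $\chi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Write $\chi_T=\chi_2+\chi_3$, where $\chi_2(t)=\chi_T(t)\chi_0(t/(\Omega\tau_0))$. The function $\chi_2$ is a smooth bump at scale $\tau_2=\min\{T,\Omega\tau_0\}$, and $\tau_1\le\tau_2\le\Omega^2\tau_1$.

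The Fourier transform of $(1-|t|)_+^2$ is $4(u-\sin u)/u^3\sim(1+|u|)^{-2}$. Therefore
$$|\widehat{\chi_2}(u)|\lesssim\tau_2(1+\tau_2|u|)^{-2}\lesssim\Omega^2\,\widehat{\chi_1}(u).$$
By (4.2) and Step 1, $\|[\chi_2]\|\lessapprox\mathcal B$.

**Step 3: long times.** The function $\chi_3$ is supported in $\Omega\tau_0\le|t|\le T$, so we may assume $\Omega\tau_0\le T$. We claim that for every $M$,
$$\|[\chi_3]\|_{1\to\infty}\lesssim\Omega^{-M}T\lambda^N/W_0.\tag{4.4}$$

On an outer shell, assume by symmetry that $r\le r'$. Then $r'-br\ge(1-b)r\gtrsim\lambda|z|^2$. Hence $\mathcal G\gtrsim\lambda^2|z|^2/k^2\ge\Omega^2$. Since $\lambda^{-2}\le|z|\le2T$, Lemma 5(b) gives (4.4).

On an inner shell, $a=\lambda^{-2}$ and $\rho=\lambda\tau_0\le\ell$, so $W_0\sim1$. Also $U_z=e^{1/2}e^{i\lambda^2t/2}K_z$. The kernel $K_z(x,y)$ is an integral in $\gamma$, against a measure of total variation at most one, of
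$$(2\sinh z)^{-N/2}e^{\Psi_\gamma(z)-\lambda^2z/2}.$$
The exponent has nonpositive real part by (3.1), and its $j$-th derivative is $O(\rho^2|t|^{-j-1})$. On the support of $\chi_3$, the quantities $|t|^{-1}$, $(\Omega\tau_0)^{-1}$ and $\rho^2/t^2$ are all at most $\lambda^2/\Omega$. Hence
$$|\partial_t^M(\chi_3K_{a+it})|\lesssim\lambda^N(\lambda^2/\Omega)^M.$$
Integrating by parts $M$ times against $e^{i\lambda^2t/2}$ proves (4.4).

Interpolate (4.4) with the bound $\|[\chi_3]\|_{2\to2}\lesssim T$ from Lemma 5(c). For large $M$, this gives
$$\|[\chi_3]\|\lesssim\Omega^{-2sM}\Lambda\,(\lambda^{2\beta+1}W_0)^{-2s}\lesssim\mathcal B.\qquad∎$$

## 5. Completion of the proof of Proposition 4

Lemma 7 loses a factor $(\lambda/k)^s$ near the turning sphere. We recover it from the third condition in (3.4).

Using a maximal $\ell$-separated set $\{x_Q\}$, partition $X$ into sets $Q\subset B(x_Q,\ell)$. The balls $Q^*=B(x_Q,2\Omega\ell)$ have overlap $\lessapprox1$.

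Also partition $X$ into layers $Y_R$. These are $\{R<r'\le2R\}$ for $R=2^i/\lambda$, $i\ge0$, together with $\{r'\le2R\}$ for $R=1/(2\lambda)$. Each $Q^*$ meets $\lessapprox1$ layers.

For each shell $\mathcal S$, with parameter $k$, and each $R$, use a maximal $kT/R$-separated set to partition the sphere into sets $\Sigma$ of $\theta$-diameter at most $2kT/R$. For $i=(Q,\mathcal S,R,\Sigma)$ put
$$E_i=Q\cap\mathcal S\cap\{\xi\in\Sigma\},\qquad E_i^*=Q^*\cap Y_R\cap\{\theta(\eta,\Sigma)\le\Omega kT/R\}.$$
Discard $i$ if either set is empty. By the counts above and by doubling, both families $(E_i)$ and $(E_i^*)$ have overlap $\lessapprox1$.

The products $E_i\times E_i^*$ are disjoint, and they cover all near pairs. For the lowest layer, note that the angular condition defining $E_i^*$ is vacuous, because $kT\ge1/\lambda$. Thus (3.5) gives
$$\Big\|Ff-\sum_i1_{E_i^*}F(1_{E_i}f)\Big\|_{p_0}\lesssim\|f\|_{p_0}.$$

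Fix $x\in E_i$. Every $y\in E_i^*$ satisfies $|r'-r|\le6\Omega\ell$ and $r'\theta(\xi,\eta)\le6\Omega kT$. Since $d\ge2$, (2.4) gives
$$\mu(E_i^*)\lessapprox\frac k\lambda V(x_Q,\ell).$$
By Hölder's inequality and Lemma 7,
$$\|1_{E_i^*}F(1_{E_i}f)\|_{p_0}\le\mu(E_i^*)^s\|F(1_{E_i}f)\|_2\lessapprox\Lambda^{Ns-\frac12}\|1_{E_i}f\|_{p_0}.$$
Summing $p_0$-th powers and using the two overlap bounds gives $\|F\|_{p_0\to p_0}\lessapprox1+\Lambda^{Ns-1/2}$. As $Ns>\frac12$, Proposition 4 follows. ∎

## 6. Proofs of Theorem 1(a,b), Theorem 2 and Corollary 3

**Sufficiency.** Interpolate Proposition 4 with $\|F\|_{2\to2}\lesssim1$ and use duality. For $1\le p\le\infty$ this gives
$$\|F\|_{p\to p}\lesssim\Lambda^{\delta_p+\varepsilon},\qquad\delta_p=\max\Big\{Ns_p-\frac12,\ \Big(N-\frac1{2s}\Big)s_p\Big\}.$$
The first entry is the maximum when $s_p\ge s$. For the cone, the second entry is $Ns_p/4$.

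Consider an operator $\sum_{j\le n}m(n-j)P_j$ with
$$|m(0)|\lesssim\lambda^{-2\delta},\qquad|m^{(l)}(u)|\lesssim_l\lambda^{-2\delta}u^{\delta-l}\quad(u\ge\tfrac12,\ l\ge0).\tag{6.1}$$
The Cesàro means have this form, with $m(u)=A_u^\delta/A_n^\delta$, where $A_u^\delta$ is defined by gamma functions. So do the even and odd parts of $(1-\mathcal L/R)_+^\delta$. For these, take the largest $n$ with $2e_n<R$, and $m(u)=R^{-\delta}(4u+R-2e_n)^\delta$.

Separate the term $u=0$, and split the rest smoothly into pieces supported in $2^{i-1}\le u\le2^{i+1}$, where $1\le2^i\le2n$. The $i$-th piece equals $(2^i/\lambda^2)^\delta\psi_i(2^{-i}H)$, with $\psi_i$ as in Proposition 4. The term $u=0$ has the same form with $i=0$. The norm of the operator is therefore at most
$$C\sum_{1\le2^i\le2n}(2^i/\lambda^2)^{\delta-\delta_p-\varepsilon}.$$
This is bounded when $\delta>\delta_p$ and $\varepsilon$ is small.

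**Necessity.** We use the classical radial test, which goes back to Herz. By duality we may assume $p\le2$. Take $\iota=0$, $T=\lambda^{-2}$, and $\psi=1$ on $[-1,1]$. For the Riesz means take $R=\lambda^2+1$.

Let $f_n(y)$ be the limit of $F(x,y)$ as $r\to0$. Lemma 6 gives $|f_n(y)|\lesssim\lambda^N(1+\lambda r')^{-M}$, so $\|f_n\|_p\lesssim\lambda^{N-N/p}$. By (2.1) at $r=0$, we have $P_jf_n=\varphi_j$ for $j\le n$. The mean of $f_n$ is therefore the radial function $\sum_{j\le n}m(n-j)\varphi_j$.

As $j/n\to u\in(0,1)$, the coefficients $m(n-j)$ tend boundedly to $(1-u)^\delta$. The Mehler–Heine formula [Sz, Theorem 8.1.3] and Sonine's integral give
$$\lambda^{-N}\sum_{j\le n}m(n-j)\varphi_j\Big(\frac r\lambda\Big)\longrightarrow c\int_0^1(1-u)^\delta u^{\frac N2-1}\frac{J_{N/2-1}(r\sqrt u)}{(r\sqrt u)^{N/2-1}}\,du=c'\,\frac{J_{N/2+\delta}(r)}{r^{N/2+\delta}},$$
with $c'>0$. If the means are uniformly bounded, Fatou's lemma puts this limit in $L^p(r^{N-1}dr)$. That requires $p(\frac{N+1}2+\delta)>N$, which is $\delta>Ns_p-\frac12$.

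This proves Theorem 1(a) and Theorem 2. For Theorem 1(b), the two conditions in (a) coincide when $s_p\ge2/(3N)$. When $s_p<2/(3N)$, both entries of the maximum are less than $\frac16$.

**Convergence.** The means converge on finite sums of eigenfunctions. Such sums are dense in $L^p$ for $p<\infty$, and in $C_0$. Indeed, an annihilating functional, multiplied by $e^{-r^2/2}$, is a measure on Euclidean space with an exponential moment and with all polynomial moments zero. It therefore vanishes.

**Corollary 3.** Put $x_{d+1}=\pm(t^2-\|x\|^2)^{1/2}$, where $t$ is again the height on the cone. This identifies expansions on the solid cone with expansions of functions even in $x_{d+1}$ on the conic surface one dimension higher. The group there is $G\times\mathbb Z_2$ and the multiplicity is $(\kappa,\kappa_0)$; see [X, §5].

Similarly, $x_i\mapsto x_i^2$ identifies product Laguerre expansions with the $\mathbb Z_2^d$-invariant part of the oscillator case, with $\iota=0$ and $\kappa_i=a_i+\frac12$. Their Cesàro means satisfy (6.1).

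In both cases the upper bounds pass to the subspace, and the radial test functions $f_n$ belong to it. ∎

## 7. Proof of Theorem 1(c)

The obstruction is of the type found by Lee and Ryu [LR] for Hermite expansions. We need it for even functions, so we give a direct proof.

Let $d=2$ and $\kappa=0$, so $N=2$. The Levi-Civita map $Z\mapsto(Z^2,|Z|^2)$, $Z\in\mathbb C$, identifies functions on the cone with even functions on $\mathbb R^2$. It turns $\mu$ into a multiple of Lebesgue measure, and polynomials of degree at most $n$ into even polynomials of degree at most $2n$. Thus $P_n$ becomes the Hermite projection $\Pi_{2n}$. We show that
$$\|\Pi_{2n}\|_{p\to p}\gtrsim n^{s_p-1/6}\qquad(1\le p\le2)\tag{7.1}$$
on even functions. Put $\lambda^2=4n+2$, $x_0=(\lambda,0)\in\mathbb R^2$ and $g=\Pi_{2n}(x_0,\cdot)$.

**The $L^2$ mass of $g$.** Let $h_j$ be the normalized Hermite functions on $\mathbb R$. The Airy asymptotics [Sz, Theorem 8.22.9] give $h_{2n-j}(\lambda)^2\sim n^{-1/6}$ for $0\le j\le n^{1/3}$. Also $h_j(0)^2\sim(1+j)^{-1/2}$ for even $j$. Therefore
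$$\|g\|_2^2=c\sum_jh_{2n-j}(\lambda)^2h_j(0)^2\gtrsim1.$$
The function $g$ has eigenvalue $\lambda^2$ and equals its Fourier transform up to sign. Hence $\int|y|^2|g|^2d\mu=\frac12\lambda^2\|g\|_2^2$. So at least a third of its mass lies in $|y|\le0.9\lambda$.

**A pointwise bound.** We claim that $|g(y)|\lesssim\lambda^{-2/3}$ when $|y|\le0.9\lambda$.

Start from $g(y)=\pi^{-1}\int_{-\pi/2}^{\pi/2}U_{1+it}(x_0,y)\,dt$. Since $U_z$ has period $i\pi$, we may move the contour to the imaginary axis, indenting it at $0$. The indentation contributes nothing in the limit, by Jordan's lemma, because $y\ne\pm x_0$. We obtain
$$g(y)=c\sum_\pm\int_{-\pi/2}^{\pi/2}\frac{e^{i\Phi_\pm(t)}}{\sin t}\,dt,\qquad\Phi_\pm'(t)=-\frac{|x_0\cos t\mp y|^2}{2\sin^2t},$$
where the integrals are improper at $0$.

The set where $|\cos t\mp y_1/\lambda|\le\lambda^{-2/3}$ has length $O(\lambda^{-2/3})$, and $|\sin t|\gtrsim1$ on it. On its complement, $1/(\Phi_\pm'\sin t)$ is $O(\lambda^{-2/3})$ and has $O(1)$ intervals of monotonicity. One integration by parts proves the claim.

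Combining the mass and pointwise bounds gives $1\lesssim\lambda^{-\frac23(2-p)}\|g\|_p^p$. That is, $\|g\|_p\gtrsim\lambda^{4s_p/3}$.

**The test function.** Let $f=U_a(x_0,\cdot)$ with $a=\lambda^{-2/3}$. Then $f$ is even and $\Pi_{2n}f=g$. Lemma 5 with $k=\lambda^{1/3}$ gives $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim\lambda^{2/3}$. Hence $\|f\|_p\lesssim\lambda^{1/3-2s_p/3}$. So $\|g\|_p/\|f\|_p\gtrsim\lambda^{2s_p-1/3}$, which is (7.1).

**Conclusion.** We have $\operatorname{proj}_n=\sum_{j\le n}A_{n-j}^{-\delta-2}A_j^\delta S_j^\delta$ and $\sum_j|A_j^{-\delta-2}|<\infty$. Uniform boundedness of the $S_j^\delta$ therefore implies $\|\operatorname{proj}_n\|_{p\to p}\lesssim n^\delta$. By (7.1), this forces $\delta\ge s_p-\frac16$.

If $0\le\delta<\frac16$, choose $p<2$ with $\delta+\frac16<s_p<\frac\delta2+\frac14$. Then $\delta>2s_p-\frac12$, but the means are not uniformly bounded. ∎
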